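\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,float,algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\CC}{\mathcal C}
\newcommand{\RR}{\mathcal R}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\eu}[1]{\langle #1\rangle}

\title[Acyclic friezes]{Cluster friezes and the computation of all acyclic cluster variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assem and Dupont showed that cluster friezes compute the cluster variables of a euclidean quiver. We extend their theorem to all acyclic quivers, wild ones included. The main step attaches to each exceptional module $M$ an explicit exchange relation whose other terms all have smaller dimension. We also bound the number of mutations leading to a cluster in terms of its positive $c$-vectors, and this bound is optimal. As a consequence, if $M$ is not simple, its cluster variable is computed from its dimension vector with at most $2\dim M-2$ exchange relations.
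\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Cluster variables of acyclic quivers}
Let $Q$ be an acyclic quiver with $n$ points, let $H=\C Q$, and let $\CC_Q$ be the cluster category \cite{BMRRT}. Its indecomposable objects are the indecomposable $H$-modules and the shifts $P_i[1]$ of the indecomposable projectives. An object is \emph{rigid} if it has no self-extensions. An indecomposable rigid module is \emph{exceptional}. For a module $M$ we write $|M|=\dim_\C M$.

The cluster character $M\mapsto X_M\in\Z[u_1^{\pm1},\dots,u_n^{\pm1}]$ of \cite{CC,CK} sends $P_i[1]$ to $u_i$ and direct sums to products. It identifies the indecomposable rigid objects with the cluster variables of $Q$, and the cluster-tilting objects with the clusters. The initial cluster corresponds to $H[1]$. For a module $M$, the value of $X_M$ at $u_1=\dots=u_n=1$ is the Euler characteristic $\chi(\Gr M)$ of the variety of all submodules of $M$.

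Suppose that $N,N^*$ are indecomposable and $\dim\Ext^1_{\CC_Q}(N,N^*)=1$. Let $B,B'$ be the middle terms of the two non-split triangles with end terms $N$ and $N^*$. We call $(N,N^*,B,B')$ an \emph{exchange quadruple}. By \cite[Theorem 2]{CK},
\begin{equation}\label{eq:CK}
X_NX_{N^*}=X_B+X_{B'}.
\end{equation}
The problem considered here is to compute $X_M$, given $M$, by recursions of this kind.

\subsection{Friezes}
A \emph{frieze} on the Auslander--Reiten quiver $\Gamma(\CC_Q)$ is a function $f$ from its points to a commutative ring, extended multiplicatively to direct sums, such that
\[f(M)f(\tau M)=1+f(E)\]
for every almost split triangle $\tau M\to E\to M\to\tau M[1]$; see \cite{ARS,AD}. The cluster character is a frieze \cite[Proposition 2.2]{AD}.

If $Q$ is connected, $\Gamma(\CC_Q)$ consists of the transjective component, which contains the $P_i[1]$, and of regular components. These are tubes if $Q$ is euclidean, and have shape $\Z\mathbb A_\infty$ if $Q$ is wild \cite{Ringel}. The initial values $f(P_i[1])=u_i$ determine a frieze on the transjective component only. For euclidean $Q$, Assem and Dupont add for each exceptional tube one exchange quadruple whose last three terms are transjective. They prove that the resulting \emph{cluster friezes} give all cluster variables \cite[Theorem 1.3]{AD}. Their quadruples come from the radical vector of the Tits form and are worked out type by type. A wild quiver requires another construction.

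\subsection{Main results}
Call a regular component \emph{rigid} if it contains a rigid module. Its \emph{height} is the least dimension of a module in it.

\begin{defi}
A \emph{reduction} of a rigid component $\RR$ is an exchange quadruple $(N,N^*,B,B')$ such that $N$ is a quasi-simple module of $\RR$, and each indecomposable summand of $N^*\oplus B\oplus B'$ is transjective or lies in a rigid component of smaller height.

Suppose that a reduction is chosen for each rigid component. A \emph{cluster frieze} is a frieze $f$ such that each chosen reduction satisfies
\begin{equation}\label{eq:cf}
f(N[k])\,f(N^*[k])=f(B[k])+f(B'[k]).
\end{equation}
Here $k$ runs over $\{0,\dots,p-1\}$ for a tube of rank $p$, and over $\Z$ otherwise.
\end{defi}

For euclidean $Q$, the rigid components are the exceptional tubes, and the quadruples of \cite{AD} are reductions. Thus the following statement contains \cite[Theorem 1.3]{AD}.

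\begin{theorem}\label{thm:main}
Let $Q$ be any connected acyclic quiver.
\begin{enumerate}
\item Every rigid component has a reduction. One can be computed from the dimension vector of a module of least dimension in the component, using only the Euler form.
\item Fix any choice of reductions, and let $f$ be a cluster frieze with values in $\Q(u_1,\dots,u_n)$ such that $f(P_i[1])=u_i$ for all $i$. Then $f(M)=X_M$ for every $M$ in the transjective component or in a rigid component. In particular, $f$ maps the indecomposable rigid objects bijectively onto the cluster variables.
\end{enumerate}
\end{theorem}

Such friezes exist: the cluster character is one, by \eqref{eq:CK}. The substance of Theorem \ref{thm:main} lies in part (1), which follows from a statement about all exceptional modules.

\begin{theorem}\label{thm:reduce}
Let $Q$ be acyclic and let $M$ be an exceptional module. There is an explicit cluster-tilting object $M\oplus U$, with mutation $M^*\oplus U$ at $M$, such that each indecomposable summand of $M^*\oplus U$ is either some $P_i[1]$ or a module of dimension less than $|M|$.
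\end{theorem}

We next count the exchange relations needed. Put
\[w(1)=1,\qquad w(x)=2x-2\quad(x\geq2).\]
We use $c$-vectors with the sign convention for which those of the initial cluster are negative (Section \ref{ss:c}).

\begin{theorem}\label{thm:count}
Let $Q$ be acyclic. Let $T$ be a cluster-tilting object whose positive $c$-vectors have coordinate sums $x_1,\dots,x_r$. An explicit rule joins $T$ to $H[1]$ by at most
\[w(x_1)+\dots+w(x_r)\]
mutations. For every list $x_1,\dots,x_r$ of positive integers, there are $Q$ and $T$ for which no shorter sequence exists.
\end{theorem}

\begin{corol}\label{cor:count}
Let $M$ be an exceptional module over any acyclic quiver. From the dimension vector of $M$ one can compute a sequence of at most $w(|M|)$ mutations of the initial seed which produces $X_M$.
\end{corol}

The bound does not depend on the quiver. It is optimal for clusters, but for a single variable we only know it to be optimal up to a factor $2$; see Section \ref{ss:sharp}. We make no claim about the wild regular components which contain no rigid module. They carry no cluster variable.

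\subsection{Earlier work}
The results of \cite{AD} have been developed within the euclidean setting. Keller and Scherotzke \cite{KS} proved linear recurrences for the frieze, and Pallister \cite{Pal} described all cluster variables of types $\widetilde{\mathbb A}$ and $\widetilde{\mathbb D}$ through the frieze and its periodic quantities. The friezes on tubes are studied further in \cite{BFPTY,PS}.

For arbitrary acyclic $Q$, the exchange graph is connected \cite{BMRRT}, so an exhaustive search eventually meets any given variable. The work closest to ours is Hubery's proof of connectedness \cite{Hub}. It compares the dimension of a module with those of its Bongartz and dual Bongartz complements, and we take this idea from there. The additional steps in Theorem \ref{thm:reduce} are to combine the two complements into one cluster, and to show that the exchange partner is smaller too. Theorem \ref{thm:count} relies on the description of $c$-vectors by Speyer and Thomas \cite{ST}. We have not found Theorem \ref{thm:reduce}, or a linear bound on the number of mutations valid for all acyclic quivers, in the literature.

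\subsection{Organisation of the paper}
Section \ref{s:prelim} recalls what we need about exceptional modules and proves an inequality used throughout. Theorems \ref{thm:main} and \ref{thm:reduce} are proved in Section \ref{s:proofs}, and Theorem \ref{thm:count} in Section \ref{s:count}. Section \ref{s:algo} states the algorithms, and Section \ref{s:ex} treats a wild example.

\section{Exceptional modules and $c$-vectors}\label{s:prelim}

\subsection{Wide subcategories}
We write $[M]\in\Z^n$ for the dimension vector of a module, and put $[P_i[1]]=-[P_i]$. The Euler form is $\eu{M,N}=\dim\Hom(M,N)-\dim\Ext^1(M,N)$. We extend $|\cdot|$ to a linear form on $\Z^n$, and write $a_+=\max(a,0)$.

We use the following lemma of Happel and Ringel \cite{HR}.
\begin{itemize}
\item[(HR)] If $Y,Z$ are indecomposable and $\Ext^1(Z,Y)=0$, then every non-zero map $Y\to Z$ is injective or surjective.
\end{itemize}
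An exceptional module has endomorphism ring $\C$ and is determined by its dimension vector.

Let $M^\perp$ be the category of modules $Z$ with $\Hom(M,Z)=0=\Ext^1(M,Z)$, and define ${}^\perp M$ dually. A sequence $(Z_1,\dots,Z_m)$ of exceptional modules is \emph{exceptional} if $Z_i\in Z_j^\perp$ for $i<j$. The summands of a basic rigid module can be ordered in this way. A full subcategory is \emph{wide} if it is closed under kernels, cokernels and extensions.

The following facts are standard; see \cite{CB}. The wide subcategory generated by an exceptional sequence $(Z_1,\dots,Z_m)$ is equivalent to the module category of an acyclic quiver with $m$ points. The $[Z_i]$ form a basis of its Grothendieck group. If there are no non-zero maps between distinct $Z_i$, they are its simple objects. For exceptional $M$, both $M^\perp$ and ${}^\perp M$ are subcategories of this kind, with $m=n-1$.

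\subsection{The $c$-vectors}\label{ss:c}
Let $T=T_1\oplus\dots\oplus T_n$ be cluster-tilting. The $[T_i]$ form a basis of $\Z^n$, and the \emph{$c$-vectors} of $T$ are defined by
\[\eu{[T_i],c_j}=\delta_{ij}.\]
By tropical duality \cite{NZ}, these are the usual $c$-vectors up to a global sign. In this notation, the results of \cite{ST} and the usual mutation rules read as follows.

\begin{theorem}[\cite{ST,NZ,BMRRT}]\label{thm:ST}
\leavevmode
\begin{enumerate}
\item We have $c_j=\varepsilon_j[Y_j]$, with $\varepsilon_j=\pm1$ and $Y_j$ exceptional. We call $j$ positive or negative according to the sign $\varepsilon_j$.
\item The $Y_j$ can be ordered into an exceptional sequence in which the negative indices come first. If $i\neq j$ have the same sign, then $\Hom(Y_i,Y_j)=0$.
\item Put $b_{jk}=\eu{c_k,c_j}-\eu{c_j,c_k}$. The exchange triangles at $T_k$ have middle terms $\bigoplus_jT_j^{(b_{jk})_+}$ and $\bigoplus_jT_j^{(-b_{jk})_+}$. With $m_j=(\varepsilon_kb_{jk})_+$, mutation at $k$ is given by
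\[[T_k^*]=-[T_k]+\sum_{j\ne k}m_j[T_j],\qquad c_k'=-c_k,\qquad c_j'=c_j+m_jc_k\quad(j\neq k).\]
\end{enumerate}
\end{theorem}

If $k$ is positive and $j$ is negative, then $Y_j\in Y_k^\perp$, so that
\begin{equation}\label{eq:b}
b_{jk}=\eu{Y_j,Y_k}=-b_{kj}.
\end{equation}

\subsection{An inequality}
\begin{lem}\label{lem:key}
Let $M$ be exceptional and put $x=|M|$. Let $\VV\subset M^\perp$ be a wide subcategory generated by an exceptional sequence. Let $Y_1,\dots,Y_m$ be its simple objects, and $E_1,\dots,E_m$ their projective covers in $\VV$. Then
\[\sum_j\bigl(\eu{E_j,M}\,x-|E_j|\bigr)\,|Y_j|<x^2.\]
\end{lem}
\begin{proof}
Let $\WW$ be the wide subcategory generated by $\VV$ and $M$. Consider bases $(a_i)$ and $(a'_i)$ of its Grothendieck group with $\eu{a_i,a'_j}=\delta_{ij}$. The tensor $\sum a_i\otimes a_i'$ does not depend on the choice of such bases, so neither does $\sum|a_i|\,|a'_i|$. Taking the indecomposable projective and the simple objects of $\WW$ shows that this number is positive. The lemma is this positivity for the two bases
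\[\bigl([M],\ [E_j]-\eu{E_j,M}[M]\bigr)\qquad\text{and}\qquad\bigl([M],\ [Y_j]\bigr).\qedhere\]
\end{proof}

For $m=1$ we obtain, for every exceptional $Y\in M^\perp$,
\begin{equation}\label{eq:rank2}
\bigl(\eu{Y,M}\,x-|Y|\bigr)\,|Y|<x^2.
\end{equation}

\begin{corol}\label{cor:key}
In Lemma \ref{lem:key}, suppose that all the numbers $z_j=\eu{Y_j,M}\,x-|Y_j|$ are positive. Then $\sum_jz_j|Y_j|<x^2$.
\end{corol}
\begin{proof}
The linear form $\eu{-,M}\,x-|\cdot|$ is positive on the simple objects of $\VV$, and $Y_j$ is a composition factor of $E_j$. So its value on $E_j$ is at least $z_j$.
\end{proof}

\subsection{The two Bongartz complements}\label{ss:bongartz}
In this subsection $M$ is a sincere exceptional module. Let $E_1,\dots,E_{n-1}$ be the indecomposable projective objects of $M^\perp$, and put $r_j=\dim\Hom(E_j,M)$. The next proposition is essentially known (compare \cite{Hub}). We prove it in the form we need.

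\begin{prop}\label{prop:bongartz}
\leavevmode
\begin{enumerate}
\item The $E_j$ are the indecomposable summands of a rigid module with dimension vector $[H]-\eu{M,H}[M]$. Moreover $\Ext^1(E_j,M)=0$.
\item The universal map $E_j\to M^{r_j}$ is injective, and so gives an exact sequence
\[0\to E_j\to M^{r_j}\to F_j\to0.\]
\item The $F_j$ are the indecomposable injective objects of ${}^\perp M$. We have
\[\Ext^1(M,F_j)=0=\Ext^1(E_i,F_j),\qquad\Ext^1(F_i,E_j)\simeq\Hom(E_i,E_j).\]
\end{enumerate}
\end{prop}
\begin{proof}
(1) If $M$ is not projective, then $\Hom(M,H)=0$, and we form the universal extension $0\to H\to E\to M^s\to0$ with $s=\dim\Ext^1(M,H)$. If $M$ is projective, write $H=M\oplus E$. Then $\Hom(M,E)=0$, because $M$ is sincere and $Q$ is acyclic.

In both cases $E\in M^\perp$, and $\Hom(E,Z)\simeq\Hom(H,Z)$ for $Z\in M^\perp$. So $E$ is a projective generator of $M^\perp$. It has the stated dimension vector, and $\Ext^1(E,M)=0$.

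(2) Let $L$ and $I$ be the kernel and the image of the universal map $H\to M^t$. Since $H$ is hereditary and $I\subset M^t$, we have $\Ext^1(I,M)=0$. Hence the restriction $\Hom(H,M)\to\Hom(L,M)$ is surjective. It is also zero. As $L$ is projective and $M$ is sincere, $L=0$.

So $H$ embeds in $M^t$, which suffices when $M$ is projective. Otherwise the embedding extends to $E$ because $M$ is rigid. Together with $E\to M^s$, it embeds $E$ in $M^{t+s}$. Thus $M$ cogenerates each $E_j$, which proves (2).

(3) Applying $\Hom(-,M)$ to the sequence in (2) gives $F_j\in{}^\perp M$. Applying $\Hom(-,E_j)$ to the $i$-th sequence, and $\Hom(F_i,-)$ to the $j$-th, gives
\[\Hom(E_i,E_j)\simeq\Ext^1(F_i,E_j)\simeq\Hom(F_i,F_j).\]
So the $F_j$ are indecomposable. They are pairwise non-isomorphic, because $[M]$ and the $[E_j]$ are linearly independent. Finally, $F_j$ is a quotient of $M^{r_j}$, so $\Ext^1(Z,M)=0$ implies $\Ext^1(Z,F_j)=0$. This applies to $Z=M$, to $Z=E_i$ and to all $Z\in{}^\perp M$.
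\end{proof}

By (3), the duality $D=\Hom_\C(-,\C)$ exchanges the two families: the sequences attached to $DM$ are $0\to DF_j\to (DM)^{r_j}\to DE_j\to0$.

\begin{lem}\label{lem:cobongartz}
Let $K\subset\{1,\dots,n-1\}$. Let $\VV_K$ be the wide subcategory generated by the $E_j$ with $j\in K$, and let $\WW_K$ be generated by $\VV_K$ and $M$.

These $E_j$ are the indecomposable projective objects of $\VV_K$; let $Y_j$ be the top of $E_j$ in $\VV_K$. Then $M\oplus\bigoplus_{j\in K}F_j$ is a tilting object of $\WW_K$. Its $c$-vectors are $[M]$ and the $-[Y_j]$.
\end{lem}
\begin{proof}
The category $\VV_K\subset M^\perp$ has $\#K$ simple objects, and $\Ext^1(E_j,-)$ vanishes on it. This proves the first claim. The module $M\oplus\bigoplus_{j\in K}F_j$ lies in $\WW_K$, is rigid, and has $\#K+1$ distinct summands. So it is tilting there. Since $[F_j]=r_j[M]-[E_j]$, we have $\eu{M,Y_j}=0=\eu{F_j,M}$ and $\eu{F_i,Y_j}=-\delta_{ij}$.
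\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:reduce}}\label{s:proofs}

\subsection{A cluster of smaller modules}\label{ss:U}
Keep the notation of Section \ref{ss:bongartz}. Put $x=|M|$, $e_j=|E_j|$ and $f_j=|F_j|$, so that $e_j+f_j=r_jx$. We choose the smaller end of each sequence:
\[U_j=\begin{cases}E_j&\text{if }e_j\leq f_j,\\ F_j&\text{if }e_j>f_j.\end{cases}\]

\begin{lem}\label{lem:U}
We have $|U_j|<x$ for all $j$, and $M\oplus\bigoplus_jU_j$ is a tilting module.
\end{lem}
\begin{proof}
Inequality \eqref{eq:rank2} for $Y=E_j$ reads $e_jf_j<x^2$, which proves the first claim. The $n$ summands have linearly independent classes, so it remains to prove rigidity. By Proposition \ref{prop:bongartz}, it suffices to show that $U_j=E_j$ and $\Hom(E_i,E_j)\neq0$ imply $U_i=E_i$.

As $e_j<x$, (HR) shows that every non-zero map $E_j\to M$ is injective. A non-zero map $E_i\to E_j$ is injective too, since these are indecomposable projective objects of a hereditary category. Composition with it therefore embeds $\Hom(E_j,M)$ in $\Hom(E_i,M)$. Hence $e_i\leq e_j$ and $r_j\leq r_i$, so
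\[2e_i\leq2e_j\leq r_jx\leq r_ix=e_i+f_i.\qedhere\]
\end{proof}

\subsection{The exchange partner}
\begin{lem}\label{lem:partner}
Let $K$ be a set of indices $j$ with $e_j\geq f_j$. Suppose that there is a non-split exact sequence
\[0\to M\to\bigoplus_{j\in K}F_j^{\,b_j}\to M^*\to0\]
with all $b_j>0$, where $M^*$ is indecomposable and $M^*\oplus\bigoplus_{j\in K}F_j$ is basic and rigid. Then $|M^*|<x$.
\end{lem}
\begin{proof}
Use the notation of Lemma \ref{lem:cobongartz}, and put $y_j=|Y_j|$. The module $M^*$ lies in $\WW_K$. It is not isomorphic to $M$, since $\Ext^1(M^*,M)\neq0$. So it is the second complement of $\bigoplus_{j\in K}F_j$ in $\WW_K$. Theorem \ref{thm:ST}(3) and \eqref{eq:b}, applied in $\WW_K$, give
\[[M^*]=-[M]+\sum_{j\in K}\eu{Y_j,M}_+[F_j].\]
Hence $b_j=\eu{Y_j,M}$. We claim that
\begin{equation}\label{eq:claim}
b_jx\leq2y_j\qquad\text{for all }j\in K.
\end{equation}

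If $y_j>x$, then \eqref{eq:rank2} gives $(b_jx-y_j)y_j<x^2<y_j^2$, which proves \eqref{eq:claim}.

Suppose that $y_j\leq x$. As $b_j>0$, there is a non-zero map $Y_j\to M$. It is not surjective, for otherwise $M\simeq Y_j\in M^\perp$. The composite $E_j\twoheadrightarrow Y_j\to M$ is then non-zero and not surjective, so it is injective by (HR). Therefore $Y_j=E_j$, and $b_jx=r_jx=e_j+f_j\leq2e_j=2y_j$. This proves the claim.

Lemma \ref{lem:key} for $\VV_K$ says that $\sum_{j\in K}f_jy_j<x^2$. With \eqref{eq:claim}, we obtain
\[x\bigl(x+|M^*|\bigr)=\sum_{j\in K}b_jx\,f_j\leq2\sum_{j\in K}y_jf_j<2x^2.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:reduce}}
Let $Q'$ be the full subquiver on the support of $M$. Construct the $U_j$ over $Q'$, where $M$ is sincere, and put
\[U=\bigoplus_jU_j\oplus\bigoplus_{v\notin Q'}P_v[1].\]
By Lemma \ref{lem:U}, $M\oplus U$ is cluster-tilting and the summands of $U$ are as required. It remains to show that $|M^*|<x$ when $M^*$ is a module.

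In that case $M^*$ is supported on $Q'$, since it has no extensions with the $P_v[1]$ for $v\notin Q'$. The space
\[\Ext^1_{\CC_Q}(M,M^*)\simeq\Ext^1(M,M^*)\oplus D\Ext^1(M^*,M)\]
is one-dimensional \cite{BMRRT}. So one of the two exchange triangles comes from a non-split exact sequence of $\C Q'$-modules, whose middle term $B$ lies in $\add\bigoplus_jU_j$.

Suppose that this sequence is $0\to M\to B\to M^*\to0$. Since $\Hom(M,E_j)=0$, a summand $E_j$ of $B$ would be a summand of $M^*$, which is impossible. So $B$ is a sum of modules $F_j$ with $e_j>f_j$, and Lemma \ref{lem:partner} applies.

If the sequence is $0\to M^*\to B\to M\to0$, then dually $B$ is a sum of modules $E_j$ with $f_j\geq e_j$. We apply Lemma \ref{lem:partner} to $DM$. \qed

\subsection{Friezes on rigid components}
For a quasi-simple module $R$, let $R^{(l)}$ be the module with quasi-socle $R$ and quasi-length $l$. The first part of the next lemma goes back to \cite{Hos}. The polynomials in its proof are the generalised Chebyshev polynomials of \cite{Dup}.

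\begin{lem}\label{lem:mouth}
Let $\RR$ be a rigid component.
\begin{enumerate}
\item The quasi-simple modules of $\RR$ are rigid.
\item We have $X_M\neq0$ for all $M\in\RR$. A frieze with values in $\Q(u_1,\dots,u_n)$ which agrees with $X$ on the quasi-simple modules of $\RR$ agrees with $X$ on $\RR$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose that $Z=R^{(l)}$ is rigid with $l\geq2$, and put $Y=R^{(l-1)}$. Then $Y$ is a submodule of $Z$ and a proper quotient of $\tau Z$. The space $\Ext^1(Z,\tau Z)\simeq D\End Z$ is spanned by the almost split sequence, whose push-out along $\tau Z\to Y$ splits. As $H$ is hereditary, the maps
\[\Ext^1(Z,\tau Z)\to\Ext^1(Z,Y)\to\Ext^1(Y,Y)\]
are surjective. Hence $Y$ is rigid. By induction $R$ is rigid, and so are its translates.

(2) Let $R_i=\tau^{-i}R$ be the quasi-simple modules, and put $a_i=X_{R_i}$. Define
\[A_{i,0}=1,\qquad A_{i,1}=a_i,\qquad A_{i,l+1}=a_{i+l}A_{i,l}-A_{i,l-1}.\]
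These satisfy the continuant identity $A_{i,l}A_{i+1,l}=1+A_{i,l+1}A_{i+1,l-1}$. This is the frieze relation for the points $R_i^{(l)}$.

Quiver grassmannians of rigid modules have non-negative Euler characteristic \cite{Nak,Qin}. Counting the submodules $0$ and $R_i$, we see that $a_i\geq2$ at $u_1=\dots=u_n=1$. At this point $A_{i,l}$ therefore increases with $l$, and so is positive. In particular $A_{i,l}\neq0$.

By induction on $l$, any frieze with values $a_i$ on the $R_i$ has value $A_{i,l}$ on $R_i^{(l)}$. This applies both to the given frieze and to $X$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
(1) Let $N$ have least dimension in the rigid component $\RR$. It equals its quasi-socle, so it is quasi-simple, and it is rigid by Lemma \ref{lem:mouth}. Theorem \ref{thm:reduce} provides an exchange quadruple $(N,N^*,B,B')$ with $B,B'\in\add U$. Each indecomposable summand of $N^*\oplus B\oplus B'$ is rigid. If it is regular, it has dimension less than $|N|$, so its component is rigid of smaller height. The quadruple is thus a reduction. Algorithm \ref{alg:reduce} below computes it.

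(2) On the transjective component, $f$ and $X$ agree \cite[Corollary 3.2]{AD}, and their values are cluster variables, hence non-zero. For rigid components we use induction on the height.

Let $(N,N^*,B,B')$ be the reduction chosen for $\RR$. The shift preserves components. So by induction $f$ and $X$ agree on $N^*[k]$, $B[k]$ and $B'[k]$, and $X_{N^*[k]}\neq0$. The shift of an exchange quadruple is again one, so \eqref{eq:CK} and \eqref{eq:cf} give
\[f(N[k])=\frac{X_{B[k]}+X_{B'[k]}}{X_{N^*[k]}}=X_{N[k]}.\]
The $N[k]$ are all the quasi-simple modules of $\RR$. By Lemma \ref{lem:mouth}, $f=X$ on $\RR$. \qed

\medskip
All divisions in this proof are by Laurent polynomials which are positive at $u_1=\dots=u_n=1$. The same argument therefore gives the following.

\begin{corol}
Let $f$ be a cluster frieze with values in $\Z$ such that $f(P_i[1])=1$ for all $i$. Then $f(M)=\chi(\Gr M)$ for every module $M$ in the transjective component or in a rigid component. \qed
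\end{corol}

\section{The number of mutations}\label{s:count}

For a cluster-tilting object $T$, put
\[\Theta(T)=\sum_{k\text{ positive}}w(|c_k|).\]
The function $w$ is increasing, and $w(a)\leq2a-1$ with equality only for $a=1$.

\subsection{The descent}
The bound in Theorem \ref{thm:count} follows by induction from the next statement.

\begin{prop}\label{prop:descent}
If $T\neq H[1]$, some mutation $T'$ of $T$ satisfies $\Theta(T')<\Theta(T)$.
\end{prop}
\begin{proof}
Some summand $T_l$ is a module. We have $[T_l]=\sum_j\eu{T_j,T_l}c_j$, and the coefficients are non-negative because $T$ is rigid. So there is a positive index. By Theorem \ref{thm:ST}(2), we can choose a positive index $k$ such that
\begin{equation}\label{eq:choice}
\eu{c_i,c_k}=0\quad\text{for every positive }i\neq k.
\end{equation}
Put $x=|Y_k|$. For negative $j$, put
\[y_j=|Y_j|,\qquad\mu_j=\eu{Y_j,Y_k},\qquad z_j=\mu_jx-y_j.\]
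Let $K$ be the set of negative $j$ with $z_j>0$. The $Y_j$ with $j\in K$ lie in $Y_k^\perp$, and they are the simple objects of the wide subcategory they generate. Corollary \ref{cor:key} gives
\begin{equation}\label{eq:zy}
\sum_{j\in K}z_jy_j<x^2.
\end{equation}

Consider the mutation at $k$. For positive $i\neq k$ we have $b_{ik}=\eu{Y_k,Y_i}\leq0$, so $c_i$ is unchanged. For negative $j$, \eqref{eq:b} gives $c'_j=(\mu_j)_+[Y_k]-[Y_j]$. This vector is positive exactly when $j\in K$, and then $|c_j'|=z_j$. So mutation at $k$ changes $\Theta$ by
\[\Delta=-w(x)+\sum_{j\in K}w(z_j).\]

\emph{Case 1: $y_j\geq x$ for all $j\in K$.} If $K$ is empty, then $\Delta<0$. Otherwise \eqref{eq:zy} gives $1\leq\sum z_j\leq x-1$. Hence $x\geq2$ and $\sum w(z_j)\leq2x-3<w(x)$. Again $\Delta<0$.

\emph{Case 2: $x=2$ and $y_j=1$ for some $j\in K$.} The indecomposable module $Y_k$ has length two, so it has a simple socle. As $\Hom(Y_j,Y_k)\neq0$, this socle is $Y_j$, and $\mu_j=z_j=1$.

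Let $i$ be another element of $K$. Then $y_i\geq2$, for otherwise $Y_i$ would be the socle too. Inequality \eqref{eq:zy} gives $z_iy_i\leq2$, so $(z_i,y_i)=(1,2)$. This contradicts $z_i+y_i=2\mu_i$. Hence $K=\{j\}$ and $\Delta=-1$.

\emph{Case 3: $x\geq3$ and $y_j<x$ for some $j\in K$.} We mutate at $j$ instead. Then $c_j$ becomes positive, with coordinate sum $y_j$. Every other $c$-vector has a non-negative multiple of $[Y_j]$ subtracted from it. So the negative ones stay negative, and the contribution of a positive one to $\Theta$ does not increase.

By \eqref{eq:b}, $c_k$ becomes $c_k-\mu_j[Y_j]$, with $\mu_j\geq1$. Its contribution is therefore at most $w(x-y_j)$. Since $x\geq3$, one of $y_j$ and $x-y_j$ is at least $2$. Hence
\[\Theta(T')-\Theta(T)\leq w(y_j)+w(x-y_j)-w(x)\leq(2x-3)-(2x-2)<0.\qedhere\]
\end{proof}

\subsection{Proof of Corollary \ref{cor:count}}
Let $Q'$ be the support of $M$. Adjoining the $P_v[1]$ with $v\notin Q'$ turns a mutation sequence for $Q'$ into one for $Q$. So we may assume that $M$ is sincere. By Lemma \ref{lem:cobongartz}, the only positive $c$-vector of $T=M\oplus\bigoplus_jF_j$ is $[M]$. Thus $\Theta(T)=w(|M|)$, and Proposition \ref{prop:descent} applies. Algorithm \ref{alg:path} below computes the sequence. \qed

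\subsection{Optimality}\label{ss:sharp}
After $t$ mutations of $H[1]$, at least $n-t$ of the $P_v[1]$ remain. The module summands vanish at these points. Hence a module supported on $s$ points cannot appear before the $s$-th mutation.

Let $x=m+1\geq2$, and let $Q$ be the star with arrows $0\to j$ for $1\leq j\leq m$. Take $M=P_0$, of dimension $x$. The $E_j$ are the simple modules $S_j$, and $F_j=M/S_j$. The only positive $c$-vector of $T=M\oplus\bigoplus_jF_j$ is $[M]$.

Each of the $m+1$ summands of $T$ is supported on at least $m$ points, so none appears before the $m$-th mutation. Each mutation creates just one summand. Reaching $T$ therefore takes at least $2m=w(x)$ mutations.

For $x=1$, take the quiver with one point. For a list $x_1,\dots,x_r$, take the disjoint union of these examples; a mutation affects only one connected component. This completes the proof of Theorem \ref{thm:count}. \qed

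\medskip
For a single variable, the first observation above shows that $|M|$ mutations are needed whenever all entries of $[M]$ are at most $1$. So the best bound depending only on $|M|$ lies between $|M|$ and $w(|M|)$. We have not been able to decide whether $|M|$ mutations always suffice.

\section{Algorithms}\label{s:algo}

Both algorithms take as input the dimension vector $d$ of an exceptional module $M$. Let $Q'$ be its support and let $H'=\C Q'$.

Derksen and Weyman \cite{DW} give an algorithm which computes the canonical decomposition of a dimension vector from the Euler form. For the dimension vector of a rigid module, it returns the dimension vectors of the indecomposable summands. By Proposition \ref{prop:bongartz}, applying it to $[H']-\eu{d,[H']}d$ yields the $[E_j]$. Then
\[[F_j]=\eu{[E_j],d}\,d-[E_j].\]
The remaining steps are integer linear algebra.

\begin{algorithm}[H]
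\caption{The exchange relation of Theorem \ref{thm:reduce}}\label{alg:reduce}
\begin{algorithmic}[1]
\STATE Compute the $[E_j]$ and the $[F_j]$, and select the $[U_j]$ as in Section \ref{ss:U}.
\STATE Compute the $c$-vectors of the basis of $\Z^n$ formed by $d$, the $[U_j]$, and the $-[P_v]$ with $v\notin Q'$.
\RETURN $M^*$, $B$ and $B'$, as given by Theorem \ref{thm:ST}(3).
\end{algorithmic}
\end{algorithm}

Applied recursively, Algorithm \ref{alg:reduce} computes $X_M$ using only initial variables and variables of smaller modules. The next algorithm uses at most $w(|M|)$ exchange relations.

\begin{algorithm}[H]
\caption{A mutation sequence producing $X_M$}\label{alg:path}
\begin{algorithmic}[1]
\STATE Compute, over $Q'$, the $c$-vectors of the basis formed by $d$ and the $[F_j]$.
\WHILE{some $c$-vector is positive}
\STATE Choose a positive $k$ satisfying \eqref{eq:choice}.
\IF{$|c_k|\geq3$ and some negative $j$ has $|Y_j|<|Y_k|$ and $\eu{Y_j,Y_k}>0$}
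\STATE Mutate the $c$-vectors at $j$, and record $j$.
\ELSE
\STATE Mutate the $c$-vectors at $k$, and record $k$.
\ENDIF
\ENDWHILE
\STATE Identify each index $j$ with the point $v$ such that $c_j=-[S_v]$.
\STATE Apply the recorded mutations to the initial seed of $Q$, in reverse order.
\RETURN the variable at the index which initially carried $d$.
\end{algorithmic}
\end{algorithm}

\section{An example: a wild quiver with three points}\label{s:ex}

Let $Q$ be the quiver $1\rightrightarrows2\to3$, and let $M$ be the exceptional module with dimension vector $d=(6,11,3)$. Here $[H]=(1,3,4)$ and
\[[H]-\eu{d,[H]}d=(175,322,91)=7\,(2,4,1)+7\,(23,42,12).\]
This gives the following data.
\[
\begin{array}{|c|c|c|c|c|}
\hline
j&[E_j]&r_j&[F_j]&[U_j]\\ \hline
1&(2,4,1)&3&(16,29,8)&(2,4,1)\\ \hline
2&(23,42,12)&4&(1,2,0)&(1,2,0)\\ \hline
\end{array}
\]
Each Bongartz complement has a summand larger than $M$, so the two must indeed be combined. Write $X_d$ for the variable of the exceptional module with dimension vector $d$. Repeated use of Algorithm \ref{alg:reduce} gives
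\begin{align*}
X_{(6,11,3)}\,X_{(0,1,0)}&=X_{(2,4,1)}^3+X_{(1,2,0)}^4,&
X_{(2,4,1)}\,u_3&=X_{(1,2,0)}^2+X_{(0,1,0)}^3,\\
X_{(1,2,0)}\,u_1&=X_{(0,1,0)}^2+u_3^2,&
X_{(0,1,0)}\,u_2&=u_1^2+u_3.
\end{align*}
Setting all $u_i=1$, we obtain the Euler characteristics of the varieties of submodules.
\[
\begin{array}{|c|c|c|c|c|}
\hline
\text{dimension vector}&(0,1,0)&(1,2,0)&(2,4,1)&(6,11,3)\\ \hline
\chi(\Gr)&2&5&33&18281\\ \hline
\end{array}
\]
Algorithm \ref{alg:path} takes five steps on $d$. The successive sets of positive $c$-vectors are
\begin{gather*}
\{(6,11,3)\},\quad\{(2,4,1)\},\quad\{(0,1,0),(2,1,1)\},\\
\{(0,1,0),(1,0,0)\},\quad\{(0,1,0)\},\quad\emptyset.
\end{gather*}

\end{document}
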